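\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\Ss}{\mathsf S}
\newcommand{\Gs}{\mathsf G}
\newcommand{\FF}{\mathbb F}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\bd}{\mathrm b}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Kan}{Kan}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\sKan}{sKan}
\DeclareMathOperator{\sGpd}{sGpd}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\der}{D}

\newtheorem{theorem}[subsubsection]{Theorem}
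\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\title{Exact completions as nonadditive derived $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stefanich identified the exact completion and the hypercompletion of an abelian category with connective derived $\infty$-categories. We extend this to every regular $\infty$-category, with Kan semisimplicial objects in the role of chain complexes. Finite limits can be dispensed with as well, so that the result applies to Quillen exact categories and to manifolds. We also show that the theorem becomes false if simplicial objects are used instead, already for a semi-abelian category.
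\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Cc$ be a regular $\infty$-category. Stefanich \cite{St} attaches two completions to $\Cc$:
\begin{enumerate}[(1)]
\item The exact completion $\Cc^\ex$, in which every groupoid object has an effective quotient.
\item The hypercompletion $\Cc^\hyp$, in which every Kan semisimplicial object has one.
\end{enumerate}
Both are constructed inside a category of sheaves and are characterized by universal properties. In the abelian case they have a familiar description \cite[theorem 1.0.4]{St}:

\begin{theorem}[Stefanich]\label{intro St}
If $\A$ is an abelian category, then $\A^\ex\simeq\der^\bd(\A)_{\geq0}$ and $\A^\hyp\simeq\der(\A)_{\geq0}$.
\end{theorem}

Thus the completions of an abelian category are obtained from complexes by inverting quasi-isomorphisms. Our purpose is to remove the hypotheses from this statement. Write $\Kan(\Cc)$ for the $\infty$-category of Kan semisimplicial objects of $\Cc$. Write $\Gpd(\Cc)$ for the full subcategory of higher groupoids, in which horns of large dimension have unique fillers. These take the place of connective complexes and of bounded connective complexes.

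\begin{theorem}\label{intro regular}
For every regular $\infty$-category $\Cc$, geometric realization induces equivalences
\[
\Gpd(\Cc)[W_{\mathrm{fin}}^{-1}]\simeq\Cc^\ex,\qquad \Kan(\Cc)[W^{-1}]\simeq\Cc^\hyp.
\]
Here $W$ is the class of trivial Kan fibrations, and $W_{\mathrm{fin}}$ consists of those whose matching maps are invertible in large degrees.
\end{theorem}

No additivity, exactness or truncation is assumed. The finite limits which are part of regularity are not needed either: all one uses is a class of covers along which pullbacks exist. We call such a structure a site (definition \ref{def site}), and extend the notions of exactness and hypercompleteness to sites.

\begin{theorem}\label{intro site}
Every site $\Cc$ has a universal map to an exact site $\Cc^\ex$ and a universal map to a hypercomplete site $\Cc^\hyp$. They are given by the localizations in theorem \ref{intro regular}, and they agree with the completions of \cite{St} when $\Cc$ is regular.
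\end{theorem}

In view of the Dold--Kan correspondence, the most literal extension of theorem \ref{intro St} would use simplicial objects. The Kan simplicial objects of an ordinary regular category form a category of fibrant objects \cite{Low}, and one might expect it to present the hypercompletion. The expectation is especially natural for semi-abelian categories, where every simplicial object is Kan \cite{CKP}. It is correct for exact completions, but not for hypercompletions:

\begin{theorem}\label{intro simplicial}
Let $\Cc$ be a regular $\infty$-category.
\begin{enumerate}[\normalfont(1)]
\item $\Cc^\ex$ is a localization of the $\infty$-category of simplicial higher groupoids in $\Cc$.
\item If $\Cc$ is additive or extensive, $\Cc^\hyp$ is a localization of the $\infty$-category of Kan simplicial objects in $\Cc$.
\item There is a semi-abelian category $\Cc$ and an object of $\Cc^\hyp$ which is not the realization of any simplicial object of $\Cc$.
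\end{enumerate}
\end{theorem}

Part (1) also holds for idempotent complete sites, and so applies to higher Lie groupoids. Part (2) also holds for additive sites in which $f$ is a cover whenever some composite $fg$ is; we call this last property saturation. This leads to the following additive statement. Its first part removes finite completeness from the higher Tierney theorem \cite[theorem 1.0.2]{St}, and its second part contains theorem \ref{intro St}.

\begin{theorem}\label{intro additive}\hfill
\begin{enumerate}[\normalfont(1)]
\item An $\infty$-category is prestable if and only if it is additive and underlies an exact saturated site.
\item Let $\A$ be a weakly idempotent complete Quillen exact category, with deflations as covers. Then $\A^\ex$ and $\A^\hyp$ are the full subcategories of $\der^\bd(\A)$ and $\der^-(\A)$ on the complexes concentrated in nonnegative homological degrees.
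\end{enumerate}
\end{theorem}

Apart from \cite{St}, the closest earlier result is Pridham's presentation of $n$-geometric stacks by simplicial hypergroupoids \cite{Pr}. It assumes finite limits and an ambient category in which all hypercovers are effective. In that setting it gives essentially part (1) of theorem \ref{intro simplicial}, by a different argument. Nuiten \cite{Nu} proved a localization theorem for derived Lie $n$-groupoids. Both results concern finite $n$. Zeng \cite{Ze} has recently constructed categories of fibrant objects of unbounded derived Lie groupoids, leaving their localization and essential image as a further problem. Theorem \ref{intro site} solves the semisimplicial form of this problem for all sites, and theorem \ref{intro simplicial} shows that the same answer cannot hold in general with degeneracies. We do not determine exactly which sites allow degeneracies in the unbounded case; in particular we leave this open for manifolds and derived manifolds.

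On the additive side, the universal property of $\der^\bd(\A)$ among stable $\infty$-categories is known \cite{BCKW,Kl}, and its connective part is studied in \cite{SW}. The universal property obtained here allows nonadditive targets and covers unbounded complexes.

\subsection{Conventions and notation}\label{conventions}

From now on category means $\infty$-category and topos means $\infty$-topos. A functor is called a localization if it is universal among functors inverting some class of maps; it need not have an adjoint. We identify an object with the constant diagram on it.

The symbols $\Delta^m$, $\partial\Delta^m$, $\Lambda^m_i$ denote semisimplicial sets, and $\star$ is the join. We write $\Delta[m]$ for the simplicial simplex, $u$ for the functor forgetting degeneracies, and $D^m=u\Delta[m]$. The functor $u$ preserves geometric realizations \cite[lemma 6.5.3.7]{HTT}, so $D^m$ is contractible.

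For a semisimplicial object $Y$ of a topos and a semisimplicial set $K$, let $Y(K)$ be the limit of $Y$ over the simplices of $K$. Given an augmentation $Y\to X$, the same limit formed over $X$ is $Y_X(K)=Y(K)\times_{X^{|K|}}X$. It agrees with $Y(K)$ if $K$ is contractible. A map $Z\to Y$ and an inclusion $K\subseteq L$ give a map
\[
Z(L)\to Z(K)\times_{Y(K)}Y(L).\tag{$\ast$}
\]
For $\partial\Delta^m\subset\Delta^m$ ($m\geq0$) this is the $m$th \emph{matching map}. For $\Lambda^m_i\subset\Delta^m$ ($m\geq1$) it is a \emph{horn map}. The horn maps of $Y$ are those of $Y\to1$. The matching maps of an augmentation are the maps $Y_m\to Y_X(\partial\Delta^m)$.

Let $L$ be finite. Then $(\ast)$ is a composite of base changes of matching maps, one for each simplex of $L$ outside $K$. We call $K\subseteq L$ an \emph{expansion} if it is a finite composite of pushouts of horn inclusions. In that case $(\ast)$ is a composite of base changes of horn maps, and their degrees exceed $r$ if all the new simplices have dimension at least $r$. We use the following expansions, and their mirror images:
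\begin{enumerate}[(E1)]
\item $K\star\Delta^a\subseteq L\star\Delta^a$ for $a\geq0$, the inclusion of a nonempty face in a simplex, and the inclusion of the vertex $i$ in $\Lambda^m_i$.
\item $(K\star L')\cup(L\star K')\subseteq L\star L'$, whenever $K'\subseteq L'$ is an expansion.
\end{enumerate}
In (E1) both sides are cones with the same apex, and one attaches the missing cones in order of dimension. Assertion (E2) reduces to the fact that $(\partial\Delta^m\star\Delta^a)\cup(\Delta^m\star\Lambda^a_i)$ is a horn.

\section{Kan objects}

In \ref{sub sites} we introduce sites and their Kan objects. In \ref{sub topos} we show that higher groupoids are effective in any topos. We cannot assume hypercompleteness there, since the exact completion of a regular category may contain noninvertible $\infty$-connective maps.

\subsection{Sites}\label{sub sites}

We use the word site in the following restricted sense.

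\begin{definition}\label{def site}
A \emph{site} is a small category $\Cc$ with a class of maps, called covers, such that:
\begin{enumerate}[(1)]
\item Covers include the isomorphisms and are closed under composition. All base changes of a cover exist and are covers.
\item If $fg$ and $gh$ are covers, so is $f$.
\item The target of a cover is the realization of its \v Cech nerve.
\end{enumerate}
The site is \emph{saturated} if $f$ is a cover whenever $fg$ is. A \emph{map of sites} is a functor preserving covers and pullbacks along covers. Such functors span a full subcategory $\Fun^\cov(\Cc,\Dc)$ of $\Fun(\Cc,\Dc)$.
\end{definition}

\begin{example}\label{examples}
A regular category with its effective epimorphisms is a saturated site. Manifolds with surjective submersions form a site which is not saturated.

A weakly idempotent complete exact category in the sense of Quillen or Barwick is a saturated site, with deflations as covers. Indeed, if $fg$ is a deflation, the base change of $f$ along $fg$ is split and so has a fiber. Then $f$ has a fiber, and is a deflation by the obscure axiom \cite[section 2]{SW}. Axiom (3) holds because a deflation is the cofiber of its fiber; see lemma \ref{DK}.
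\end{example}

\begin{notation}
We write $\Sh(\Cc)$ for the topos of sheaves for the topology whose covering sieves are those containing a cover. By axiom (3) we may regard $\Cc$ as a full subcategory of $\Sh(\Cc)$. A map of sheaves $A\to B$ is an effective epimorphism exactly when every map $U\to B$ with $U$ in $\Cc$ lifts to $A$ after passing to a cover of $U$.
\end{notation}

The next notions go back to Duskin and Glenn \cite{Gl}; for their use with pretopologies, and for the argument of remark \ref{representable}, see \cite{He,BG}.

\begin{definition}
A map of semisimplicial objects in a site is a \emph{fibration} (resp.\ \emph{trivial fibration}) if its horn maps (resp.\ matching maps) have representable targets and are covers. A fibration is \emph{bounded} if its horn maps are invertible in large degrees. A trivial fibration has \emph{finite height} if its matching maps are invertible in large degrees. A \emph{hypercover} is a trivial fibration with constant target.

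A semisimplicial object is \emph{Kan} if its horn maps have representable targets and are covers. It is a \emph{higher groupoid} if moreover they are invertible in large degrees. These objects form categories $\Kan(\Cc)\supseteq\Gpd(\Cc)$. The same terms are used in a topos, with effective epimorphisms as covers.
\end{definition}

\begin{remark}\label{representable}
The representability conditions follow by induction on the degree. The target of the $m$th matching map of $Z\to Y$ is built from $Y_m$ by successive base changes of lower matching maps. By (E1), $Y(\Lambda^m_i)$ is built from $Y_0$ by base changes of lower horn maps. Likewise the target of a degree $m$ horn map of $Z\to Y$ is built from $Y_m$ by base changes of $Z_0\to Y_0$ and of lower horn maps.

Hence maps of sites preserve Kan objects, trivial fibrations, and fibrations which are covers in degree $0$, together with the three finiteness conditions. A fibration which is a cover in degree $0$ is a cover in each degree, again by (E1).
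\end{remark}

\begin{definition}
A site is \emph{exact} if every groupoid object whose face maps are covers is the \v Cech nerve of a cover. An exact site is \emph{hypercomplete} if every Kan object is a hypercover of some object, and every hypercover is a colimit diagram.
\end{definition}

In a saturated site the face maps of a simplicial object are always covers, being split. For regular categories these are therefore the notions of \cite{St}.

\subsection{Higher groupoids in a topos}\label{sub topos}

All objects in this subsection belong to a fixed topos.

\begin{theorem}\label{effective}
Let $Y$ be a higher groupoid.
\begin{enumerate}[\normalfont(1)]
\item Let $P\to Y$ be a bounded fibration and let $Z\to Y$ be a map from a higher groupoid. Then $|Z\times_YP|\simeq|Z|\times_{|Y|}|P|$.
\item The augmentation $Y\to|Y|$ is a hypercover of finite height.
\end{enumerate}
\end{theorem}

Up to $\infty$-connective maps, these statements and the next two lemmas are due to Lurie \cite[section A.5]{SAG}. We obtain the sharp versions with the join arguments familiar from Quillen's theorems A and B.

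\begin{lemma}\label{finite height}
If $Y\to X$ is a hypercover of finite height, then $|Y|\simeq X$.
\end{lemma}
\begin{proof}
For simplicial hypercovers this is \cite[lemma 6.5.3.9]{HTT}. Passing to a slice, assume $X=1$. There is an $N$ with $Y(K)=Y(\sk_NK)$ for all $K$. For $j\geq-1$ consider the simplicial object $B_{j,\bullet}=Y(\Delta^j\star D^\bullet)$ over $Y_j$, where $\Delta^{-1}=\emptyset$ and $Y_{-1}=1$. Its $a$th matching map is restriction along $\Delta^j\star u\partial\Delta[a]\subset\Delta^j\star D^a$. This is an effective epimorphism, and is invertible for $a>N$. Thus $|B_{j,\bullet}|\simeq Y_j$.

Let $B$ be the colimit of the bisemisimplicial object $(B_{j,a})_{j,a\geq0}$. Consider the two maps $B\to|Y|$ induced by
\[
B_{j,a}\to Y(\Delta^j\star\Delta^a)\to Y_j\qquad\text{and}\qquad B_{j,a}\to Y(\Delta^j\star\Delta^a)\to Y_a.
\]
They are homotopic, since both are homotopic to the map induced by the cocone $Y_{j+a+1}\to|Y|$. The first is invertible and the second factors through $|B_{-1,\bullet}|=1$. So $|Y|$ is a retract of $1$.
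\end{proof}

\begin{lemma}\label{trivial fibration}
Let $Q\to P$ be a trivial fibration of finite height, where $P$ is a higher groupoid. Then $|Q|\simeq|P|$.
\end{lemma}
\begin{proof}
By (E1), both $P(\Delta^a\star\Delta^\bullet)$ and $P(\Delta^\bullet\star\Delta^a)$ are hypercovers of $P_a$ of finite height. Put $B(Q)_{j,a}=Q_j\times_{P_j}P(\Delta^j\star\Delta^a)$. Taking the colimit over $a$ first, lemma \ref{finite height} identifies the total colimit of $B(Q)\to B(P)$ with $|Q|\to|P|$. For fixed $a$, the map $B(Q)_{\bullet,a}\to B(P)_{\bullet,a}$ is a base change of $Q\to P$. Its source and target are therefore both hypercovers of $P_a$ of finite height, and it becomes invertible after realization.
\end{proof}

\begin{proof}[Proof of theorem \ref{effective}]
For (1), set
\[
E_{j,a}=Y(\Delta^j\star\Delta^a)\times_{Y_a}P_a,\qquad E_j=|E_{j,\bullet}|.
\]
By (E2), the maps $E_{j,\bullet}\to P$ and $E_{\bullet,a}\to Y$ are bounded fibrations. For a face $\Delta^i\subseteq\Delta^j$, the map $E_{j,\bullet}\to Y_j\times_{Y_i}E_{i,\bullet}$ thus has a higher groupoid as its target. Its $a$th matching map is a base change of the restriction map of $Y$ for
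\[
(\Delta^j\star\partial\Delta^a)\cup(\Delta^i\star\Delta^a)\subseteq\Delta^j\star\Delta^a,
\]
so it is a trivial fibration of finite height by (E2). Lemma \ref{trivial fibration} gives $E_j\simeq Y_j\times_{Y_i}E_i$. By descent \cite[theorem 6.1.3.9]{HTT} we get $E_j\simeq Y_j\times_{|Y|}|E|$, and hence
\[
|Z\times_YE|\simeq|Z|\times_{|Y|}|E|.
\]
The maps $P(\Delta^j\star\Delta^a)\to E_{j,a}$ have as colimit over $a$ a map $P\to E$ over $Y$. For fixed $a$, the map
\[
Z\times_YP(\Delta^\bullet\star\Delta^a)\to Z\times_YE_{\bullet,a}
\]
is a trivial fibration of finite height, by (E1) applied to $P\to Y$, and its target is a higher groupoid. Lemma \ref{trivial fibration} now gives $|Z\times_YP|\simeq|Z\times_YE|$. The case $Z=Y$ gives $|P|\simeq|E|$, and (1) follows.

For (2), put $M(K)=|Y(K\star\Delta^\bullet)|$ for finite $K$. An inclusion $K\subseteq L$ induces a bounded fibration $Y(L\star\Delta^\bullet)\to Y(K\star\Delta^\bullet)$ by (E2). By (1), $M$ sends pushouts along inclusions to pullbacks. The matching maps of the augmented object $M(\Delta^\bullet)\to M(\emptyset)$ are therefore the maps $M(\Delta^m)\to M(\partial\Delta^m)$. By (E1) these are effective epimorphisms, invertible for large $m$. Lemma \ref{finite height} identifies $M(\Delta^\bullet)$ with $Y$. So $Y$ has an augmentation which is a hypercover of finite height, and by the same lemma this augmentation is the colimit.
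\end{proof}

\begin{remark}\label{Lurie}
An augmentation $Y\to X$ is a hypercover if and only if $Y$ is Kan and $|Y|\to X$ is $\infty$-connective \cite[corollary A.5.6.3]{SAG}. In a hypercomplete topos, lemma \ref{finite height} thus holds for all hypercovers. The other proofs above then apply with all the finiteness conditions deleted.
\end{remark}

\section{Completions of sites}

This section proves theorems \ref{intro regular} and \ref{intro site}. The two completions are defined in \ref{sub covers}, identified with localizations in \ref{sub localization}, and characterized by universal properties in \ref{sub universal}. We fix a site $\Cc$.

\subsection{Geometric covers}\label{sub covers}

The inductive half of the next construction is modeled on the geometric stacks of Simpson and To\"en--Vezzosi \cite{Si,TV}. For the hypercompletion we read the same definition coinductively.

\begin{construction}
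Let $\Ss$ be a class of maps in $\Sh(\Cc)$. Let $\Phi(\Ss)$ consist of the maps $A\to B$ with the following property: for every $U\to B$ with $U$ in $\Cc$, there is a cover $V\to U$ in $\Cc$ and a map $V\to A_U=A\times_BU$ over $U$ which belongs to $\Ss$. The operator $\Phi$ is monotone, and $\Phi(\Ss)$ consists of effective epimorphisms.

Let $\Gs_0$ be the class of isomorphisms and put $\Gs_{k+1}=\Phi(\Gs_k)$. Let $\Gs_\infty$ be the union of all classes $\Ss$ with $\Ss\subseteq\Phi(\Ss)$. Then
\[
\Gs_0\subseteq\Gs_1\subseteq\dots\subseteq\Gs_\infty=\Phi(\Gs_\infty),
\]
and $\Gs_1$ contains the covers of $\Cc$. A \emph{$k$-atlas} of a sheaf is a map to it in $\Gs_k$ from an object of $\Cc$.
\end{construction}

\begin{definition}
Let $\Cc^\ex\subseteq\Sh(\Cc)$ be the full subcategory of sheaves having a $k$-atlas for some finite $k$. Let $\Cc^\hyp$ be the full subcategory of hypercomplete sheaves having an $\infty$-atlas.
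\end{definition}

\begin{notation}
We treat the two cases together, according to the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $\Gs$ & $\K$ & $\E$ & realizations are formed in\\ \hline
bounded case & $\bigcup_{k<\infty}\Gs_k$ & $\Gpd(\Cc)$ & $\Cc^\ex$ & $\Sh(\Cc)$\\
unbounded case & $\Gs_\infty$ & $\Kan(\Cc)$ & $\Cc^\hyp$ & $\Sh(\Cc)^\hyp$
\end{tabular}
\end{center}
An \emph{atlas} is a map in $\Gs$ with source in $\Cc$. A \emph{resolution} is a map of semisimplicial sheaves whose matching maps lie in $\Gs$, and which in the bounded case has finite height. We write $j:\Cc\to\E$ for the Yoneda embedding, followed by hypercompletion in the unbounded case. It lands in $\E$ by part (6) below.
\end{notation}

Call a class of maps \emph{stable} if it contains the isomorphisms and is closed under composition and base change.

\begin{lemma}\label{covers}\hfill
\begin{enumerate}[\normalfont(1)]
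\item If $\Ss$ is stable, so is $\Phi(\Ss)$. The classes $\Gs_k$, $0\leq k\leq\infty$, are stable.
\item If $\Ss$ is stable, $g\in\Ss$ and $fg\in\Phi(\Ss)$, then $f\in\Phi(\Ss)$. In particular $g,fg\in\Gs$ implies $f\in\Gs$.
\item Let $\Ss\supseteq\Gs_1$ be stable. If the base change of $f$ along an effective epimorphism lies in $\Phi(\Ss)$, so does $f$. In particular the same holds for $\Gs$.
\item If $A\to B$ lies in $\Gs_k$ and $B$ has a $k$-atlas, so does $A$.
\item A map of $\Cc$ which lies in $\Gs_\infty$ is a cover.
\item Every $\infty$-connective map lies in $\Gs_\infty$.
\item Let $A,B,D$ be sheaves with atlases and let $f:B\to D$. If $fg\in\Gs$ for an effective epimorphism $g:A\to B$, then $f\in\Gs$. If $\Cc$ is saturated and $f$ is an effective epimorphism, then $f\in\Gs$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only closure of $\Phi(\Ss)$ under composition needs an argument. Let $A\to B\to D$ be maps in $\Phi(\Ss)$ and let $U\to D$ be given. Choose $V\to B\times_DU$ and then $V'\to A\times_BV$ as in the definition. The composite $V'\to A\times_BV\to A\times_DU$ lies in $\Ss$, and $V'\to U$ is a cover. This settles finite $k$. If $\Ss$ is the stable class generated by $\Gs_\infty$, then $\Phi(\Ss)$ is stable and contains $\Gs_\infty$. So $\Ss\subseteq\Phi(\Ss)$, and $\Ss=\Gs_\infty$.

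(2) Compose the map supplied by $fg\in\Phi(\Ss)$ with a base change of $g$.

(3) Write $f:A\to B$. Given $U\to B$, choose a cover $U'\to U$ which lifts through the effective epimorphism. There is a cover $V\to U'$ with a lift $V\to A_{U'}$ in $\Ss$, and $A_{U'}\to A_U$ lies in $\Gs_1$.

(4) Let $U\to B$ be a $k$-atlas. As $\Gs_k\subseteq\Phi(\Gs_k)$, the sheaf $A_U$ has a $k$-atlas. Compose it with $A_U\to A$.

(5) Let $f$ be such a map. The definition gives a map $g$ of $\Cc$ in $\Gs_\infty$ such that $fg$ is a cover. Applied to $g$, it gives $h$ such that $gh$ is a cover. Now use axiom (2) of a site.

(6) Let $\Ss$ be the stable class generated by $\Gs_1$ and the $\infty$-connective maps. Let $A\to B$ be $\infty$-connective. Given $U\to B$, choose a cover $V\to U$ with a lift to $A_U$. The lift factors as $V\to A_V\to A_U$. The first map is a section of an $\infty$-connective map, so is $\infty$-connective, and the second lies in $\Gs_1$. Thus $\Phi(\Ss)$ contains the generators of $\Ss$, and $\Ss\subseteq\Phi(\Ss)$ by (1).

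(7) Using (4), choose atlases $U'\to D$ and $U\to B\times_DU'$. By (2) it suffices to show that $U\to U'$ is a cover. In the saturated case this holds because it is an effective epimorphism, so that some cover factors through it. In the first case choose an atlas $V\to A\times_BU$. The composite $V\to A\times_BU\to A\times_DU'\to U'$ lies in $\Gs$, so is a cover by (5). The map $V\to U$ is an effective epimorphism, so some cover factors through it. Axiom (2) applies.
\end{proof}

It follows that resolutions are stable under composition and base change. By (5) and remark \ref{representable}, the resolutions between semisimplicial objects of $\Cc$ are exactly the trivial fibrations, of finite height in the bounded case.

\begin{proposition}\label{Kan resolution}\hfill
\begin{enumerate}[\normalfont(1)]
\item Let $Y$ be a semisimplicial sheaf whose horn maps lie in $\Gs$. In the bounded case assume that $Y$ is a higher groupoid. Then $Y\to|Y|$ is a resolution. In particular, realization defines a functor $\K\to\E$.
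\item Let $Y\to X$ be a resolution, with $X$ in $\E$ and all $Y_m$ in $\Cc$. Then $Y$ belongs to $\K$ and $|Y|\simeq X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $X=|Y|$. By theorem \ref{effective} or remark \ref{Lurie}, the matching maps $\mu_m$ of $Y\to X$ are effective epimorphisms, and in the bounded case they are invertible for large $m$. Let $\Lambda=\Lambda^{m+1}_{m+1}$. The map
\[
\nu:Y_X(\partial\Delta^{m+1})\to Y_X(\Lambda)=Y(\Lambda)
\]
is the base change of $\mu_m$ along the effective epimorphism $Y_X(\Lambda)\to Y_X(\partial\Delta^m)$, and $\nu\mu_{m+1}$ is a horn map. By parts (2) and (3) of lemma \ref{covers}, $\mu_{m+1}\in\Gs$ implies $\mu_m\in\Gs$. Descending induction settles the bounded case.

In the unbounded case let $\Ss$ be the stable class generated by $\Gs_\infty$ and all the $\mu_m$. Then $\Gs_\infty\subseteq\Phi(\Ss)$, and the same two parts give $\mu_m\in\Phi(\Ss)$ for all $m$. Hence $\Ss\subseteq\Phi(\Ss)$, and $\Ss=\Gs_\infty$.

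(2) Horns are contractible, so the horn maps of $Y$ are composites of base changes of matching maps of $Y\to X$. They are covers by lemma \ref{covers}(5) and remark \ref{representable}, and in the bounded case they are invertible in large degrees. The last claim is lemma \ref{finite height} or remark \ref{Lurie}.
\end{proof}

\subsection{The localization theorem}\label{sub localization}

\begin{theorem}\label{localization}
Realization exhibits $\E$ as the localization of $\K$ at the resolutions.
\end{theorem}

The proof consists of a general criterion and a construction of resolutions of diagrams. The criterion combines the argument of Cisinski's asphericity lemma \cite{Ci} with a fiberwise test for localizations of the kind used by Hinich \cite{Hi}.

\begin{lemma}\label{criterion}
Let $p:\K'\to\E'$ be a functor. Suppose that for every finite poset $I$, the fibers of $\Fun(I,\K')\to\Fun(I,\E')$ are nonempty and connected. Then $p$ is the localization at the maps which it inverts.
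\end{lemma}
\begin{proof}
Let $R$ be the fiber over a diagram $[n]\to\E'$. For a finite poset $J$, the category $\Fun(J,R)$ is a fiber over a diagram indexed by $J\times[n]$. It is therefore connected, so every functor $J\to R$ is nullhomotopic on classifying spaces. Every map from a sphere to $|R|$ is represented by such a functor, with $J$ an iterated barycentric subdivision of the boundary of a simplex. Hence $R$ is weakly contractible.

Let $W_n\subseteq\Fun([n],\K')$ be the subcategory of transformations inverted by $p$. We have shown that $|W_n|\to\Fun([n],\E')^\simeq$ is an equivalence for all $n$. The lemma follows from Mazel-Gee's theorem \cite{MG} that the complete Segal space generated by $|W_\bullet|$ is that of the localization.
\end{proof}

\begin{lemma}\label{diagram atlas}
Let $I$ be a finite poset and let $M:I\to\Sh(\Cc)$ be a diagram whose values have $k$-atlases. There is a diagram $N:I\to\Cc$ and a map $N\to M$ which is objectwise a $k$-atlas.
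\end{lemma}
\begin{proof}
We proceed by descending induction on $i\in I$, taking for $N(i)$ a $k$-atlas of
\[
M'(i)=M(i)\times_{\lim_{i'>i}M(i')}\lim_{i'>i}N(i').
\]
Build up the poset $\{i'>i\}$ by adjoining one minimal element at a time. This writes $\lim_{i'>i}N(i')\to\lim_{i'>i}M(i')$ as a composite of base changes of the maps $N(i')\to M'(i')$. So $M'(i)\to M(i)$ lies in $\Gs_k$. The required atlas exists by lemma \ref{covers}(4), and its composite to $M(i)$ is a $k$-atlas.
\end{proof}

\begin{lemma}\label{resolve}
Let $I$ be a finite poset, $X:I\to\E$ a diagram, and $Q\to X$ an objectwise resolution. There is an $I$-diagram $Z$ of semisimplicial objects of $\Cc$ and an objectwise resolution $Z\to Q$.
\end{lemma}
\begin{proof}
Suppose $Z\to Q$ has been constructed in degrees below $m$. An extension to degree $m$ is the same as a map of $I$-diagrams
\[
Z_m\to M_m=Z(\partial\Delta^m)\times_{Q(\partial\Delta^m)}Q_m.
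\]
The maps $M_m\to Q_m\to X$ lie objectwise in $\Gs$. So the values of $M_m$ have atlases, and lemma \ref{diagram atlas} provides $Z_m$. This finishes the unbounded case.

In the bounded case, choose $r$ such that the matching maps of $Q\to X$ are invertible in degrees $\geq r$. Then $M_m=Z_X(\partial\Delta^m)$ for $m\geq r$. For $m>r$ the map $M_m\to Z(\Lambda^m_m)$ is a base change of $Z_{m-1}\to M_{m-1}$. Its target is objectwise representable, since the horn maps of $Z$ in degrees below $m$ are covers. If $Z_{m-1}\to M_{m-1}$ lies in $\Gs_{k+1}$, the values of $M_m$ thus have $k$-atlases, and we choose $Z_m\to M_m$ in $\Gs_k$. After finitely many steps we reach an isomorphism. From then on $M_m$ is representable, and we take $Z_m=M_m$.
\end{proof}

\begin{proof}[Proof of theorem \ref{localization}]
By proposition \ref{Kan resolution}, the fiber of $\Fun(I,\K)\to\Fun(I,\E)$ over $X$ is the category of objectwise resolutions $Y\to X$ with terms in $\Cc$. Lemma \ref{resolve} with $Q=X$ shows that it is nonempty. With $Q=Y\times_XY'$, it shows that any two objects are joined by a span of resolutions $Y\leftarrow Z\to Y'$. By lemma \ref{criterion}, realization is the localization at the maps which it inverts. These include the resolutions, by proposition \ref{Kan resolution}.

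Conversely, let $f:Y\to Y'$ be inverted by realization. Then $f$ and $\mathrm{id}_{Y'}$ lie in the same fiber for $I=[1]$. So there is an arrow $g$ of $\K$ with objectwise resolutions $g\to f$ and $g\to\mathrm{id}_{Y'}$. A functor which inverts resolutions inverts $g$, and hence $f$.
\end{proof}

\subsection{The universal property}\label{sub universal}

We declare the covers of $\E$ to be its maps which lie in $\Gs$.

\begin{theorem}\label{universal}\hfill
\begin{enumerate}[\normalfont(1)]
\item $\Cc^\ex$ is an exact site and $\Cc^\hyp$ is a hypercomplete site. Both are saturated if $\Cc$ is, and $j$ is a map of sites.
\item Let $\Dc$ be an exact site, hypercomplete in the unbounded case. Then restriction along $j$ is an equivalence $\Fun^\cov(\E,\Dc)\simeq\Fun^\cov(\Cc,\Dc)$.
\item If $\Cc$ is regular, $\Cc^\ex$ and $\Cc^\hyp$ are the categories so denoted in \cite{St}.
\end{enumerate}
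\end{theorem}

\begin{lemma}\label{idempotent}
If $\Dc$ is an exact site then $\Dc^\ex=\Dc$. If $\Dc$ is hypercomplete then $\Dc^\hyp=\Dc$. In both cases the covers agree.
\end{lemma}
\begin{proof}
Let $U\to X$ be a $(k+1)$-atlas. The terms of its \v Cech nerve have maps to $U$ in $\Gs_{k+1}$, so they have $k$-atlases. By induction they are representable, and the face maps are covers by lemma \ref{covers}(5). By exactness this groupoid is the \v Cech nerve of a cover in $\Dc$, whose target must be $X$.

Now let $\Dc$ be hypercomplete. The constant diagram functor $\Dc\to\Kan(\Dc)$ is fully faithful, and has a left adjoint given by the colimit in $\Dc$. The unit is a trivial fibration. The left adjoint inverts trivial fibrations, because these compose with hypercovers to give hypercovers. So $\Dc$ is the localization of $\Kan(\Dc)$ at the trivial fibrations, and $j$ is an equivalence by theorem \ref{localization}. Full faithfulness of $j$ says that representable sheaves are hypercomplete. The covers agree by lemma \ref{covers}(5).
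\end{proof}

\begin{proof}[Proof of theorem \ref{universal}]
(1) The category $\E$ is essentially small by theorem \ref{localization}. It is closed in $\Sh(\Cc)$ under pullbacks along covers by lemma \ref{covers}(4). Covers are effective epimorphisms, which gives axiom (3). Axiom (2) and the claim on saturation follow from lemma \ref{covers}(7). Hypercompletion is left exact, and preserves $\Gs_\infty$ by parts (2) and (6) of that lemma. So $j$ is a map of sites.

Let $X_\bullet$ be a groupoid in $\E$ whose face maps are covers. It is effective in the ambient topos. The map $X_0\to|X_\bullet|$ pulls back along itself to a face map, so lies in $\Gs$ by lemma \ref{covers}(3). Thus $|X_\bullet|$ lies in $\E$, and $\E$ is exact. Hypercompleteness of $\Cc^\hyp$ follows from proposition \ref{Kan resolution}(1) and remark \ref{Lurie}.

(2) Let $F:\Cc\to\Dc$ be a map of sites. By remark \ref{representable} and lemma \ref{idempotent}, $Y\mapsto|FY|$ is a functor $\K\to\Dc$ which inverts resolutions. By theorem \ref{localization} it descends to $F':\E\to\Dc$, naturally in $F$, and $F'j\simeq F$.

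We check that $F'$ is a map of sites. Let $A\to B$ be a cover and $B'\to B$ any map in $\E$. By lemma \ref{resolve}, the latter is the realization of a map $Y'\to Y$ in $\K$, and there is a resolution $Z\to A\times_BY$ with terms in $\Cc$. The horn maps of $A\times_BY\to Y$ are invertible. So $Z\to Y$ is a fibration in $\Cc$, bounded in the bounded case, and a cover in each degree. Moreover $Z$ resolves $A$, and
\[
Z\times_YY'\to A\times_BY'\to A\times_BB'
\]
is a resolution. The functor $F$ preserves the fibration $Z\to Y$ and the pullback $Z\times_YY'$. By theorem \ref{effective}(1) or remark \ref{Lurie}, applied to sheaves on $\Dc$, the functor $F'$ preserves $A\times_BB'$. The maps from $FZ_0$ to $F'A$ and to $F'B$ are covers, so $F'A\to F'B$ is a cover.

Finally let $H:\E\to\Dc$ be a map of sites. For $Y$ in $\K$, the augmentation $jY\to|Y|$ is a hypercover in $\E$, of finite height in the bounded case. Its image under $H$ has the same properties, so $|HjY|\simeq H|Y|$, naturally in $Y$ and $H$. Thus $(Hj)'\simeq H$, and $F\mapsto F'$ is inverse to restriction.

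(3) The exact completion of \cite{St} is the closure of $\Cc$ in $\Sh(\Cc)$ under realizations of groupoids. Our $\Cc^\ex$ is closed under them by (1), as it is saturated. It is generated by them, by the induction in lemma \ref{idempotent}. The hypercompletion of \cite{St} consists of the hypercomplete sheaves admitting a semisimplicial hypercover by objects of $\Cc$ \cite[theorem 3.1.6(7), proposition 3.2.5]{St}. These are the realizations of objects of $\Kan(\Cc)$, which make up our $\Cc^\hyp$.
\end{proof}

\section{Degeneracies}

Here we prove theorem \ref{intro simplicial}. The positive statements are in \ref{sub simplicial} and the counterexample is in \ref{sub counter}.

\subsection{Simplicial presentations}\label{sub simplicial}

Let $\sKan(\Cc)$ and $\sGpd(\Cc)$ be the categories of simplicial objects $S$ such that $uS$ lies in $\Kan(\Cc)$ and $\Gpd(\Cc)$, respectively.

\begin{theorem}\label{simplicial}
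Let $\Cc$ be a site.
\begin{enumerate}[\normalfont(1)]
\item If $\Cc$ is idempotent complete or has finite limits, realization $\sGpd(\Cc)\to\Cc^\ex$ is a localization.
\item Suppose that $\Cc$ is saturated and has finite coproducts, and that $\amalg:\Cc\times\Cc\to\Cc$ is a map of sites. Then realization $\sKan(\Cc)\to\Cc^\hyp$ is a localization.
\item If $\Cc$ is saturated and additive, both conclusions hold, and $\Cc^\ex$ and $\Cc^\hyp$ are additive.
\end{enumerate}
\end{theorem}

In an additive or extensive regular category, coproducts commute with pullbacks and preserve effective epimorphisms, so (2) applies.

\begin{proof}
In each case we verify the hypothesis of lemma \ref{criterion}.

(1) The right adjoint $R$ of $u$ on sheaves is given by $(RY)_a=Y(D^a)$. It preserves constant objects, since $D^a$ is contractible. Let $Y$ be in $\Gpd(\Cc)$, with realization $X$. Choose $N\geq2$ such that $Y_X(K)=Y_X(\sk_NK)$ for all $K$. The matching maps of $RY\to X$ are the maps $Y_X(D^a)\to Y_X(u\partial\Delta[a])$. They lie in $\Gs$ and are invertible for $a>N$, so $uRY\to X$ is a resolution. We claim that $Y(D^a)$ is representable.

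Suppose $\Cc$ is idempotent complete. Sending the cone point to the vertex $a$ makes $D^a$ a retract of $D^a\star\Delta^0$. So $Y(D^a)$ is a retract of $Y(D^a\star\Delta^0)=Y((\sk_ND^a)\star\Delta^0)$, which is representable by (E1).

Suppose $\Cc$ has finite limits. It suffices to find a finite contractible $K\subseteq D^a$ containing the $N$-skeleton, since then $Y(D^a)=Y(K)$. The simplices of $D^a$ are the nondecreasing sequences in $\{0,\dots,a\}$. Let $K$ consist of $\sk_ND^a$ and the $(N+1)$-simplices with an odd number of zeros. It is simply connected, as $N\geq2$. Filter its augmented chain complex by the number of nonzero entries. The associated graded is a sum of complexes with one generator for each number $z$ of zeros, where $z$ runs from $0$ to an odd number. The differential from $z$ to $z-1$ is invertible for $z$ odd and zero for $z$ even. So $K$ is acyclic, hence contractible.

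It follows that the fiber over $X:I\to\Cc^\ex$ is nonempty: apply $R$ to a semisimplicial resolution. If $S,S'$ belong to it, lemma \ref{resolve} gives a span $uS\leftarrow Z\to uS'$ over $X$. Then
\[
S\to RuS\leftarrow RZ\to RuS'\leftarrow S'
\]
is a zigzag in the fiber.

(2) Under these hypotheses, in either of our two cases, $\K$ has finite coproducts computed degreewise, and they preserve resolutions by remark \ref{representable}. The adjunctions defining them therefore descend to the localization $\E$. In particular $j$ preserves finite coproducts. Let $\mathcal P\subseteq\Sh(\Cc)$ be the category of sheaves which send finite coproducts to products. It is presentable and closed under limits, it contains $\Cc$ and $\E$, and $\Cc\to\mathcal P$ preserves finite coproducts.

We repeat the construction of lemma \ref{resolve} with simplicial objects of $\Fun(I,\mathcal P)$, for $Q=X$ or $Q=S\times_XS'$, using the classical device of split hypercovers \cite[section 6.2]{De}. An extension of $Z\to Q$ to degree $m$ is now a factorization $L_m\to Z_m\to M_m$ of the canonical map from the latching object \cite[section A.2.9]{HTT}. Choose an objectwise atlas $N_m\to M_m$ and put $Z_m=L_m\amalg N_m$. Inductively $L_m$ is the coproduct of the $N_r$ over the surjections $[m]\to[r]$ with $r<m$. So $Z_m$ takes values in $\Cc$. The map $Z_m\to M_m$ is an effective epimorphism, so it lies in $\Gs$ by lemma \ref{covers}(7). In the unbounded case this shows that the fibers are nonempty and connected.

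(3) Here every map $U\to0$ is a cover, and the hypotheses of (2) hold. Finite products descend from $\K$ to $\E$ just as coproducts do. Since $\K$ is additive and $\K\to\E$ is essentially surjective, $\E$ is additive.

It remains to arrange finite height in the bounded case. Factor $Z_m\to M_m$ as
\[
L_m\oplus N_m\to L_m\oplus M_m\to M_m.
\]
The first map is a base change of $N_m\to M_m$. The second is, up to a shear automorphism, a base change of the cover $L_m\to0$. So if $N_m\to M_m$ lies in $\Gs_k$ with $k\geq1$, so does $Z_m\to M_m$. As in lemma \ref{resolve}, we can then lower $k$ at each step until $M_m$ is representable, and from that point on take $Z_m=M_m$.
\end{proof}

\subsection{A semi-abelian counterexample}\label{sub counter}

An ordinary category is \emph{semi-abelian} if it is pointed, Barr exact and protomodular, and has finite coproducts \cite{JMT}.

\begin{theorem}\label{counter}
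There is a small semi-abelian category $\Cc$ and an object of $\Cc^\hyp$ which is not the realization in $\Sh(\Cc)^\hyp$ of any simplicial object of $\Cc$.
\end{theorem}

The obstruction is that every term of a simplicial object receives a map from the term of degree $0$. We exhibit a vanishing condition which propagates along maps, and which therefore holds uniformly on a simplicial object.

\begin{notation}
Let $\T$ be the ordinary category whose objects are the degreewise finite Kan semisimplicial $\FF_2$-vector spaces, and whose morphisms are \emph{all} maps of underlying semisimplicial sets. We keep one object in each linear isomorphism class. A \emph{$\T$-algebra} is a functor $\T\to\Set$ preserving finite products. For $d\geq0$, an object $P$ of $\T$ is \emph{$d$-acyclic} if $P_m=0$ for $m\leq d$ and $P\to0$ is a trivial fibration. A $\T$-algebra is \emph{$d$-trivial} if its value on each $d$-acyclic object is a point.
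\end{notation}

\begin{lemma}\label{propagate}
Let $A\to A'$ be a map of $\T$-algebras. If $A$ is $d$-trivial, so is $A'$.
\end{lemma}
\begin{proof}
Consider degreewise finite semisimplicial sets having a single simplex in each degree $\leq d$, and write $\vee$ for their union along the common $d$-skeleton. Each such $K$ embeds in a $d$-acyclic object $Q$: put $Q_m=\FF_2[K_m]\oplus Q(\partial\Delta^m)$ for $m>d$.

The map $A\to A'$ gives elements $e_P\in A'(P)$, natural in the $d$-acyclic object $P$. Fix $P$ and $a\in A'(P)$. Put $S=P\times P$ and $x=(a,e_P)\in A'(S)$. Embed $P\vee P\vee S$ in a $d$-acyclic $Q$. Let $v_1,v_2:S\to Q$ be the second projection followed by the two inclusions of $P$, and let $w:S\to Q$ be the third inclusion. Both $v_1$ and $v_2$ send $x$ to $e_Q$. Since $A'$ preserves products, $(v_1,w)$ and $(v_2,w)$ send $x$ to the same element of $A'(Q\times Q)$.

These two maps define an injection $S\vee S\to Q\times Q$, because $w$ is injective and $v_1,v_2$ have disjoint images in degrees above $d$. As $P\to0$ is a trivial fibration, there is a map $r:Q\times Q\to P$ such that $r\circ(v_i,w)$ is the $i$th projection $S\to P$ for $i=1,2$. Applying $r$ gives $a=e_P$.
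\end{proof}

The category of $\T$-algebras is not pointed. We remedy this by letting the algebras vary over a Boolean ring.

\begin{construction}
Let $\mathcal V$ be the category of the following data, written $(B,F)$:
\begin{itemize}
\item A Boolean ring $B$, not required to have a unit.
\item For each $M$ in $\T$, a module $F(M)$ over the nonunital ring $B$.
\item For each $b\in B$, a $\T$-algebra structure on the family of sets $bF(M)$.
\end{itemize}
A morphism consists of a nonunital ring map $f$ and compatible module maps which induce maps of $\T$-algebras $bF\to f(b)F'$.

This is a many-sorted variety. Its operations are the ring and module operations and, for each $\varphi:M_1\times\dots\times M_k\to M$ in $\T$, the operation sending $(b,x_1,\dots,x_k)$ to $\varphi(bx_1,\dots,bx_k)$ computed in $bF$. Every sort is a group and every operation preserves zero, so $\mathcal V$ is semi-abelian.

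Call $b\in B$ \emph{good} if $bF$ is $d$-trivial for some $d$, that is, if $b$ annihilates $F(P)$ for all $d$-acyclic $P$. Let $\Cc\subseteq\mathcal V$ be the full subcategory of those $(B,F)$ in which every $b$ is good and every sort has cardinality at most $2^{\aleph_0}$.
\end{construction}

\begin{lemma}
The category $\Cc$ is semi-abelian, and its effective epimorphisms are the maps which are surjective on each sort.
\end{lemma}
\begin{proof}
It is closed in $\mathcal V$ under finite products, subobjects and quotients. So it suffices to show closure under binary coproducts. The good elements of any object of $\mathcal V$ form an ideal, and morphisms preserve good elements by lemma \ref{propagate}. The ring of a coproduct is generated by the images of the two given rings, since the only operations with values in that sort are the ring operations. Hence all its elements are good. The bound on cardinality is preserved because there are $2^{\aleph_0}$ sorts and operations.
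\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
Let $G_m=(\FF_2,\,M\mapsto M_m)$, with the evident $\T$-algebra structures. The algebra $M\mapsto M_m$ is $m$-trivial, so $G_m$ lies in $\Cc$. The $G_m$ form a semisimplicial object $G$, which is Kan because every $M$ is. Suppose that $|G|\simeq|Y|$ for a simplicial object $Y=(B_\bullet,F_\bullet)$ of $\Cc$.

Define $E:\Cc\to\Fun(\T,\Spc)$ by
\[
E(B,F)(M)=\coprod_{b\in B}bF(M)=\{(b,x)\in B\times F(M):bx=x\}.
\]
This functor preserves finite limits and effective epimorphisms, and its target is a hypercomplete topos. It therefore extends to a colimit preserving functor on $\Sh(\Cc)^\hyp$ \cite[proposition 6.2.3.20]{HTT}. We obtain equivalences, natural in $M$,
\[
|E(Y)(M)|\simeq|E(G)(M)|=\mathrm{pt}\amalg|M|.
\]
For $M=0$ this reads $|B_\bullet|\simeq\mathrm{pt}\amalg\mathrm{pt}$. Choose a vertex $b$ in the second component, with degeneracies $b_m\in B_m$. Then $A_m=b_mF_m$ defines a simplicial $\T$-algebra, and $A_\bullet(M)$ is the fiber of $E(Y)(M)\to B_\bullet$ over $b$. The latter map is a Kan fibration, since $(c,x)\mapsto(c,cx)$ makes it a retract of the projection $B_\bullet\times F_\bullet(M)\to B_\bullet$. So its fiber is a homotopy fiber, and
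\[
|A_\bullet(M)|\simeq|M|\quad\text{as functors }\T\to\Spc.
\]
As $b$ is good, $A_0$ is $d$-trivial for some $d$. By lemma \ref{propagate}, every $A_m$ is $d$-trivial for this same $d$.

Choose $n>d$. Let $K\to P\to L$ be the sequence of simplicial vector spaces corresponding under Dold--Kan to $\FF_2[n]\to\operatorname{cone}(\mathrm{id})\to\FF_2[n+1]$. It gives a commutative square in $\T$, shown on the left with its image under $A_\bullet$ on the right:
\[
\begin{array}{ccc}K&\to&P\\ \downarrow&&\downarrow\\ 0&\to&L\end{array}
\qquad\qquad
\begin{array}{ccc}A_\bullet(K)&\to&\Delta[0]\\ \downarrow&&\downarrow\\ \Delta[0]&\to&A_\bullet(L).\end{array}
\]
Here we used that $P$ and $0$ are $d$-acyclic. The left square realizes to a pullback of spaces, hence so does the right one. But the right square commutes strictly, so it maps to the square obtained by replacing $A_\bullet(K)$ with $\Delta[0]$. Its comparison map to the homotopy pullback thus factors through a point. It follows that $|A_\bullet(K)|\simeq K(\FF_2,n)$ is contractible, which is absurd.
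\end{proof}

\section{Additive sites}

We conclude with theorem \ref{intro additive}. Its two parts are proved in \ref{sub prestable} and \ref{sub derived}.

\subsection{Prestable categories}\label{sub prestable}

Recall from \cite[section C.1.2]{SAG} that a pointed category with finite colimits is prestable if suspension is fully faithful, and every map $Y\to\Sigma Z$ has a fiber of which it is the cofiber. Equivalently, it is a full subcategory of a stable category closed under finite colimits and extensions. We use the following form of the Dold--Kan correspondence.

\begin{lemma}[{\cite[lemma 6.1.15]{St}}]\label{DK}
Let $\Cc$ be a weakly idempotent complete additive category. The bar construction is an equivalence from arrows $X\to Y$ to groupoid objects, under which augmentations correspond to null sequences $X\to Y\to Z$. An augmented groupoid is a colimit diagram (resp.\ a \v Cech nerve) if and only if the sequence is a cofiber (resp.\ fiber) sequence.
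\end{lemma}

Given this lemma, the argument of \cite{St} adapts to sites.

\begin{theorem}\label{Tierney}
A small category is prestable if and only if it is additive and admits the structure of an exact saturated site. This structure is then unique.
\end{theorem}
\begin{proof}
A prestable category is additive and weakly idempotent complete. Being closed under extensions in a stable category, it is exact in Barwick's sense, and all cofiber sequences are exact. It is thus a saturated site by example \ref{examples}. Every arrow is the fiber of the cover given by its cofiber, so the site is exact by lemma \ref{DK}.

Conversely, let $\Cc$ be an additive exact saturated site. Split epimorphisms are covers, so they have fibers, and lemma \ref{DK} applies. By exactness every arrow extends to a sequence $X\to Y\to Z$ which is both a fiber and a cofiber sequence, with $Y\to Z$ a cover. Hence $\Cc$ has finite colimits. Taking $Y=0$ shows that $X\simeq\Omega\Sigma X$, so $\Sigma$ is fully faithful. It also shows that $0\to\Sigma X$ is a cover. By saturation every map to $\Sigma X$ is a cover. It therefore has a fiber, of which it is the cofiber by axiom (3) and lemma \ref{DK}.

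For uniqueness, note that the covers of an exact saturated site are precisely the quotient maps of groupoid objects.
\end{proof}

\begin{corollary}\label{additive}
If $\Cc$ is an additive saturated site, then $\Cc^\ex$ and $\Cc^\hyp$ are prestable, and $\Cc^\hyp$ is a localization of the category of all simplicial objects of $\Cc$.
\end{corollary}
\begin{proof}
By theorems \ref{universal}, \ref{simplicial} and \ref{Tierney}, we need only see that every simplicial object $S$ is Kan. Simplicial grouplike $E_\infty$-spaces are Kan \cite[corollary 4.2.7]{DAG}. So if $S(\Lambda^m_i)$ is representable, the horn map to it has a section and is a cover. Now use induction and remark \ref{representable}.
\end{proof}

\subsection{Deriving exact categories}\label{sub derived}

Let $\A$ be a small weakly idempotent complete Quillen exact category. A complex is acyclic if it is spliced from conflations, and a quasi-isomorphism is a map with acyclic cone. Let $\der^\bd(\A)$ and $\der^-(\A)$ be the localizations at the quasi-isomorphisms of the categories of bounded and of homologically bounded below complexes.

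\begin{theorem}
There are equivalences
\[
\A^\ex\simeq\Ch^\bd_{\geq0}(\A)[\mathrm{qis}^{-1}],\qquad\A^\hyp\simeq\Ch_{\geq0}(\A)[\mathrm{qis}^{-1}],
\]
and the functors from these categories to $\der^\bd(\A)$ and $\der^-(\A)$, respectively, are fully faithful.
\end{theorem}
\begin{proof}
The Dold--Kan correspondence identifies $\sKan(\A)$, the category of all simplicial objects, with $\Ch_{\geq0}(\A)$. A horn map of degree $m$ is a split epimorphism whose kernel is isomorphic to the $m$th term of the normalized complex. So $\sGpd(\A)$ corresponds to $\Ch^\bd_{\geq0}(\A)$. By theorem \ref{simplicial}, the equivalences follow once we identify the maps inverted by realization.

The homotopy sheaves of a realization are the homology sheaves of the normalized complex. Realizations are hypercomplete in the unbounded case and truncated in the bounded case. So a map is inverted if and only if its cone $C$ is exact as a complex of abelian sheaves. Acyclic complexes have this property. Conversely, if $C$ has it, then $C_1\to C_0$ is locally surjective, hence a deflation by saturation. Its kernel lies in $\A$, and the map from $C_2$ to this kernel is again locally surjective. By induction $C$ is acyclic.

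Localization commutes with filtered colimits. Thus $\der^\bd(\A)$ and $\der^-(\A)$ are the colimits of $\A^\ex$ and $\A^\hyp$ along the endofunctor induced by the shift. Under Dold--Kan, the natural sequence $C\to\operatorname{cone}(\mathrm{id}_C)\to C[1]$ becomes a degreewise split surjective fibration and its fiber. By theorem \ref{effective}(1) or remark \ref{Lurie} it realizes to a fiber sequence. The middle term is zero and the second map is a cover, so this is also a cofiber sequence. The shift therefore induces suspension, which is fully faithful by corollary \ref{additive}.
\end{proof}

If $\A$ is abelian, truncation shows that these full subcategories are the connective halves of the standard t-structures. This recovers theorem \ref{intro St}.

\begin{thebibliography}{BCKW}
\bibitem[BG]{BG} K.~Behrend and E.~Getzler, \emph{Geometric higher groupoids and categories}, in: Geometry, analysis and probability, Progr. Math. 310, Birkh\"auser, 2017.
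\bibitem[BCKW]{BCKW} U.~Bunke, D.-C.~Cisinski, D.~Kasprowski and C.~Winges, \emph{Controlled objects in left-exact $\infty$-categories and the Novikov conjecture}, arXiv:1911.02338.
\bibitem[CKP]{CKP} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, \emph{Some remarks on Maltsev and Goursat categories}, Appl. Categ. Structures 1 (1993).
\bibitem[Ci]{Ci} D.-C.~Cisinski, \emph{Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees}, J. K-Theory 6 (2010).
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[Gl]{Gl} P.~Glenn, \emph{Realization of cohomology classes in arbitrary exact categories}, J. Pure Appl. Algebra 25 (1982).
\bibitem[He]{He} A.~Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008).
\bibitem[Hi]{Hi} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016).
\bibitem[JMT]{JMT} G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002).
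\bibitem[Kl]{Kl} J.~Klemenc, \emph{The stable hull of an exact $\infty$-category}, arXiv:2010.04957.
\bibitem[Lo]{Low} Z.~L.~Low, \emph{Internal and local homotopy theory}, arXiv:1404.7788.
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem[DAG]{DAG} J.~Lurie, \emph{Derived algebraic geometry VIII: quasi-coherent sheaves and Tannaka duality theorems}, 2011.
\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[MG]{MG} A.~Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019), arXiv:1510.03150.
\bibitem[Nu]{Nu} J.~Nuiten, \emph{Lie algebroids in derived differential topology}, Ph.D. thesis, Utrecht University, 2018.
\bibitem[Pr]{Pr} J.~P.~Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. 238 (2013), arXiv:0905.4044.
\bibitem[SW]{SW} V.~Saunier and C.~Winges, \emph{On exact categories and their stable envelopes}, arXiv:2502.03408.
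\bibitem[Si]{Si} C.~Simpson, \emph{Algebraic (geometric) $n$-stacks}, arXiv:alg-geom/9609014.
\bibitem[St]{St} G.~Stefanich, \emph{Derived $\infty$-categories as exact completions}, arXiv:2310.12925.
\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. 193 (2008).
\bibitem[Ze]{Ze} Q.~Zeng, \emph{Derived smooth and Banach higher groupoids: representability and descent}, arXiv:2609.28220.
\end{thebibliography}

\end{document}
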